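\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*, nosep}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof that $\omega$ has no expansive operator]{A short proof that the Fr\'echet space $\omega$\\ has no expansive operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Wu and Wang, and independently L\'opez-Mart\'inez and Menet, have shown that the space $\omega$ of all scalar sequences carries neither an expansive nor a positively expansive operator in the metric sense. We obtain both statements from one short argument, which rests on the fact that a linear map cannot increase dimension. A second dimension count recovers the theorems of L\'opez-Mart\'inez and Menet on orbits that lie, at all but finitely many times, in a closed subspace of finite codimension.
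\end{abstract}

\maketitle

\section{Introduction}

Linear dynamics is concerned with the orbits of \textit{operators}, that is, of continuous linear self-maps of a topological vector space (see \cite{BM,GP}). Alongside its classical theme of dense orbits, it has taken up several notions from hyperbolic dynamics, among them \textit{expansivity}. This notion was studied on Banach spaces in \cite{BCDMP,BeMe}, and on locally convex spaces by Bernardes, Caraballo, Darji, F\'avaro, and Peris, who asked the following:

\begin{question}[{\cite[Problem~B]{BCDFP}}]\label{Q}
	Is there an expansive operator on each Fr\'echet (or locally convex) space, and in particular on the space $\omega$ of all scalar sequences?
\end{question}

The question refers to the metric notion. Let $d$ be a metric inducing the topology of a Fr\'echet space $X$. An operator $T$ on $X$ is \textit{positively expansive} for $d$ if, for some $c>0$, any two distinct vectors $x,y$ satisfy $d(T^nx,T^ny)\geq c$ for at least one $n\in\NN_0$. An invertible operator is \textit{expansive} for $d$ if the same holds with $\ZZ$ in place of $\NN_0$.

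The answer is negative: $\omega$ has no operator of either kind. We know of two earlier proofs.
\begin{enumerate}[label=$\bullet$]
	\item \textbf{Modules.} Wu and Wang \cite{WW} regard the dual of $\omega$ as a module over $\KK[t]$ or $\KK[t,t^{-1}]$. They distinguish whether or not finitely many given coordinates generate this module. If they do, the structure theorem for finitely generated modules over a principal ideal domain supplies a free summand, which yields an orbit on which these coordinates are bounded.

	\item \textbf{Series decompositions.} L\'opez-Mart\'inez and Menet \cite{LM} expand the vectors of $\omega$ along sequences of finite-dimensional subspaces. By successive corrections they construct orbits that lie cofinitely in a given closed subspace of finite codimension.
\end{enumerate}

In the second section we give a proof that needs neither modules nor series, and that treats the two kinds of expansivity together. The passage to the dual and the final rescaling of an orbit are as in \cite{WW}. Our contribution is the step between them, where a single comparison of dimensions replaces the structure theorem and the case distinction.

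The third section is not needed for Question~\ref{Q}. It gives a short proof of the finer results \cite[Theorems~2.2 and~2.6]{LM} on which the second approach is built.

\section{Absence of expansive operators on $\omega$}\label{S:main}

Let $\KK$ be the real or complex field, let $\omega=\KK^{\NN}$, and let $e_j^*(x)=[x]_j$ be the $j$-th coordinate of $x\in\omega$. The topology of $\omega$ is given by the seminorms
\[
p_k(x):=\max_{1\leq j\leq k}|[x]_j|,\qquad k\geq 1.
\]
We use two standard observations about the space $\omega'$ of continuous linear functionals.
\begin{enumerate}[label=\arabic*.]
	\item \textit{Every proper subspace $W$ of $\omega'$ is annihilated by a non-zero vector of $\omega$.} Indeed, each $f\in\omega'$ vanishes on some $\ker(p_k)$, so $(e_j^*)_{j\geq1}$ is an algebraic basis of $\omega'$. Take a non-zero linear form $\Lambda$ on $\omega'$ that vanishes on $W$, and put $x:=(\Lambda(e_j^*))_{j\geq1}$. Then $x\neq0$ and $f(x)=\Lambda(f)$ for all $f\in\omega'$.

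	\item \textit{The adjoint $Sf:=f\circ T$ of an operator $T$ on $\omega$ satisfies $S^nf=f\circ T^n$ for $n\in\NN_0$.} If $T$ is invertible, then $S$ is bijective and the formula holds for $n\in\ZZ$.
\end{enumerate}
The key step is the following piece of linear algebra, in which $I$ is the identity map.

\begin{prop}\label{P}
	Let $S$ be a linear self-map of an infinite-dimensional vector space $Y$, and let $V\subset Y$ be a finite-dimensional subspace. Let $J=\NN_0$, or let $J=\ZZ$ and assume that $S$ is bijective. Then
	\[
	W:=\sum_{n\in J}(S-I)S^nV\neq Y.
	\]
\end{prop}
\begin{proof}
	Suppose that $W=Y$. Since $V$ is finite-dimensional, there are $a\leq 0\leq b$ in $J$ such that
	\[
	V\subset (S-I)U,\qquad\text{where } U:=S^aV+S^{a+1}V+\cdots+S^bV.
	\]
	Given $v\in V$, consider the list $S^av,S^{a+1}v,\dots,S^{b+1}v$. The differences of consecutive terms belong to $(S-I)U$, and so does the term $S^0v=v$. Hence all the terms do, which means that
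	\[
	U+SU\subset (S-I)U.
	\]
	But $\dim (S-I)U\leq\dim U<\infty$, so $SU\subset U$, with equality if $S$ is bijective. Thus $U$ contains $S^nV$ for every $n\in J$. It follows that $Y=W\subset U$, which is impossible because $Y$ is infinite-dimensional.
\end{proof}

Applied to an adjoint, the proposition gives an orbit whose first coordinates never change.

\begin{theorem}\label{T:constant}
	Let $T$ be an operator on $\omega$. Let $J=\NN_0$, or let $J=\ZZ$ and assume that $T$ is invertible. For each $k\geq1$ there is a non-zero $x\in\omega$ such that
	\[
	[T^nx]_j=[x]_j\quad\text{ for all } n\in J \text{ and } 1\leq j\leq k.
	\]
\end{theorem}
\begin{proof}
	Apply Proposition~\ref{P} to the adjoint $S$ of $T$ on $Y=\omega'$, with $V$ the span of $e_1^*,\dots,e_k^*$. By the first observation, some $x\neq0$ annihilates $W$. For $n\in J$ and $1\leq j\leq k$ we therefore have
	\[
	[T^{n+1}x]_j-[T^nx]_j=\big((S-I)S^ne_j^*\big)(x)=0.\qedhere
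	\]
\end{proof}

We can now answer Question~\ref{Q}.

\begin{theorem}[\cite{WW}, {\cite[Theorems~2.5 and~2.8]{LM}}]\label{T:main}
	Let $d$ be any metric inducing the topology of $\omega$. Then no operator on $\omega$ is positively expansive for $d$, and no invertible operator on $\omega$ is expansive for $d$.
\end{theorem}
\begin{proof}
	Let $T$ and $J$ be as in Theorem~\ref{T:constant}, and let $c>0$. Choose $k\geq1$ and $\eps>0$ such that $p_k(y)<\eps$ implies $d(y,0)<c$. Take the vector $x\neq0$ of Theorem~\ref{T:constant}, rescaled so that $p_k(x)<\eps$. For all $n\in J$ we have $p_k(T^nx)=p_k(x)<\eps$, and hence $d(T^nx,T^n0)<c$.
\end{proof}

\begin{remark}
	What is new above is the proof of Proposition~\ref{P}, not its statement. The functional constructed in the proof of \cite[Lemma~3]{WW} is already constant along the relevant orbits. One could also derive the proposition from the determinant form of Nakayama's lemma \cite[Corollary~2.5]{AM}, since $W=Y$ would make $Y$ a finitely generated module on which $S-I$ is surjective.
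\end{remark}

\section{Orbits lying cofinitely in a subspace of finite codimension}

We now show that counting dimensions in $\omega'$ also gives the two theorems on orbits from \cite{LM}. One ingredient, the eventual constancy of the increments $\delta_{m+1}-\delta_m$ below, appears in dual form in \cite{LM} and is standard in the theory of algebraic entropy \cite[Proposition~3.1]{CG}; we include its proof. The last count is in the spirit of Garden of Eden arguments for linear subshifts (see \cite{CC}).

\begin{theorem}[{\cite[Theorems~2.2 and~2.6]{LM}}]\label{T:cofinite}
	Let $T$ be an operator on $\omega$ and let $E\subset\omega$ be a closed subspace of finite codimension.
	\begin{enumerate}[label={\rm(\alph*)}]
		\item There is a non-zero $x\in\omega$ such that $T^nx\in E$ for all $n\geq1$.
		\item If $T$ is invertible, there are $L\geq0$ and a non-zero $x\in\omega$ such that $T^nx\in E$ whenever $|n|\geq L$.
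	\end{enumerate}
\end{theorem}
\begin{proof}
	Since $\omega/E$ is Hausdorff and finite-dimensional, $E$ is the common kernel of the functionals in some finite-dimensional subspace $V\subset\omega'$. Let $S$ be the adjoint of $T$. By the observations in Section~\ref{S:main}, it suffices to prove, respectively, that
	\begin{equation}\label{eq:goal}
		\sum_{n\geq1}S^nV\neq\omega'\qquad\text{and}\qquad\sum_{|n|\geq L}S^nV\neq\omega'\ \text{ for some } L\geq0.
	\end{equation}
	For $m\geq1$ put $V_m:=V+SV+\cdots+S^{m-1}V$ and $\delta_m:=\dim V_m$, so that
	\[
	V_m\subset V_{m+1}=V+SV_m.
	\]
	If $\delta_{m+1}=\delta_m$ for some $m$, then $SV_m\subset V_m$, with equality if $S$ is bijective. The sums in \eqref{eq:goal} are then contained in the finite-dimensional space $V_m$, and we are done. So assume that $(\delta_m)_{m\geq1}$ is strictly increasing.

	(a) An inclusion $V\subset SV_m$ would give $V_{m+1}=SV_m$ and hence $\delta_{m+1}\leq\delta_m$. Thus $V$ is contained in none of the increasing subspaces $SV_m$. Being finite-dimensional, it is not contained in their union $\sum_{n\geq1}S^nV$ either.

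	(b) Now $S$ is bijective, so the positive integers
	\[
	\delta_{m+1}-\delta_m=\dim V-\dim(V\cap SV_m)
	\]
	form a non-increasing sequence. Hence there are integers $\alpha\geq1$ and $\beta$ such that $\delta_m=\alpha m+\beta$ for all large $m$. Choose $L\geq1$ with $\alpha(2L-1)>\beta$, and suppose that $\sum_{|n|\geq L}S^nV=\omega'$. For all large $N$, the finite-dimensional space $\sum_{|n|<L}S^nV$ is then contained in $\sum_{L\leq|n|\leq N}S^nV$, and therefore
	\[
	S^{-N}V_{2N+1}=\sum_{|n|\leq N}S^nV=\sum_{L\leq|n|\leq N}S^nV=S^{-N}V_{N-L+1}+S^LV_{N-L+1}.
	\]
	Taking dimensions for $N$ large, we get
	\[
	\alpha(2N+1)+\beta\leq 2\alpha(N-L+1)+2\beta.
	\]
	This says that $\alpha(2L-1)\leq\beta$, contrary to the choice of $L$.
\end{proof}

\begin{remark}
	The bilateral shift on $\KK^{\ZZ}\cong\omega$, with $E=\{x:[x]_0=0\}$, illustrates the two kinds of orbit. As noted in \cite[Remark~2.7]{LM}, no non-zero two-sided orbit lies entirely in $E$. The non-zero finitely supported sequences have orbits as in Theorem~\ref{T:cofinite}(b), while the non-zero constant sequences have orbits as in Theorem~\ref{T:constant}.
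\end{remark}

\end{document}
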